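\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Midpoint collocation on arbitrary meshes]{Midpoint spline collocation for boundary integral equations on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that midpoint collocation with smooth splines of even degree converges with optimal order on arbitrary meshes for Symm's equation, for the hypersingular equation, and more generally for invertible elliptic equations with even principal symbol on a smooth closed curve. This is the even-degree counterpart of a theorem of Arnold and Wendland from 1983. For the two equations named, our range of Sobolev norms cannot be extended upwards. We also show that, in contrast to odd degree, strong ellipticity alone does not guarantee solvability, even on almost uniform meshes.
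\end{abstract}

\maketitle

\section{Introduction}

A collocation method approximates the solution of a linear equation by a function from a finite-dimensional space that satisfies the equation at finitely many points. For boundary integral equations this is a standard discretization, because each matrix entry requires one integration, whereas the Galerkin method requires two. The price is that the matrix inherits no obvious positivity from the operator, and even its invertibility has to be proved. We refer to \cite{SV,Sloan} for accounts of the theory.

We study spline collocation on a smooth closed curve, which we identify with $\T=\R/\Z$. Let $H^s$ be the Sobolev space on $\T$ with norm
\[
\norm{u}_s^2=\sum_{n\in\Z}\jp{n}^{2s}|\hat u(n)|^2,\qquad \jp{n}=\max(1,|n|).
\]
Let $\Lambda^\alpha$ be the Fourier multiplier $\jp{n}^\alpha$, let $P_+$ and $P_-$ be the projections onto the frequencies $n\ge0$ and $n<0$, and put $J=P_+-P_-$.

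A \emph{mesh} is a strictly increasing sequence $X=(x_j)_{j\in\Z}$ with $x_{j+N}=x_j+1$ for some $N\geq1$. We write
\[
I_j=[x_j,x_{j+1}),\qquad h_j=x_{j+1}-x_j,\qquad h=\max_j h_j .
\]
For $d\ge0$, let $S_d(X)$ be the $N$-dimensional space of $1$-periodic splines of degree $d$ with simple knots in $X$. The operators under consideration are
\begin{equation}\label{eq:A}
A=(a+bJ)J^d\Lambda^\alpha+K,
\end{equation}
where $a,b\in C^\infty(\T)$ and $K:H^s\to H^{s-\alpha+1}$ is bounded for every $s$. Every classical pseudodifferential operator of order $\alpha$ on $\T$ has this form, see \cite{SV}. The factor $J^d$ is the identity for even $d$, and for odd $d$ it only exchanges the roles of $a$ and $b$. We call $A$ \emph{invertible} if $A:H^{s+\alpha}\to H^s$ is an isomorphism for every $s$. It is \emph{strongly elliptic} if, at each point of $\T$, the segment joining the two values $a+b$ and $(-1)^d(a-b)$ of its principal symbol avoids $0$. Throughout we assume $\alpha<d$ and set
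\[
\rho=\frac{d+1+\alpha}{2}.
\]
Then $S_d(X)\subseteq H^\rho$, and $Au$ is continuous for $u\in H^\rho$. Given points $\xi_0,\dots,\xi_{N-1}$, the collocation solution is defined by
\begin{equation}\label{eq:coll}
u_X\in S_d(X),\qquad Au_X(\xi_j)=Au(\xi_j),\quad 0\le j<N.
\end{equation}

For odd degree one collocates at the knots. The basic result is due to Arnold and Wendland \cite{AW83} and imposes no condition on the shape of the mesh.

\begin{theorem}[Arnold--Wendland]\label{thm:AW}
Let $d$ be odd, let $\xi_j=x_j$, and let $A$ be strongly elliptic and invertible. For every mesh with sufficiently small $h$, problem \eqref{eq:coll} has a unique solution, and
\[
\norm{u-u_X}_s\le Ch^{t-s}\norm{u}_t,\qquad \alpha\le s\le\rho\le t\le d+1 .
\]
\end{theorem}

For even degree one collocates at the midpoints $\xi_j=(x_j+x_{j+1})/2$. Saranen and Wendland \cite{SW85} proved convergence on uniform meshes, and Arnold and Wendland \cite{AW85} on uniform and smoothly graded meshes; see also \cite{Schmidt}. These proofs rest on Fourier analysis of a uniform grid, and they leave open whether Theorem~\ref{thm:AW} has a counterpart for even degree.

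On general meshes, results are available in the lowest degrees. Chandler \cite{Chandler} used a discrete maximum principle to treat piecewise constants for the logarithmic kernel and piecewise linear functions for a Cauchy singular equation. For $A=I$ and $d=2$ there is Marsden's theorem on quadratic spline interpolation \cite{Marsden}. More recent work obtains stability for irregular points by taking more equations than unknowns \cite{MH}, which changes the method. To our knowledge, convergence of \eqref{eq:coll} for the logarithmic kernel was not known for any even $d\ge2$, even on general quasi-uniform meshes.

\medskip

\textbf{Contributions.} Our main theorem removes all conditions on the shape of the mesh, in every degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*$ with the following property. Let $d\ge0$ and $\alpha<d$. Assume that $A$ is invertible, that $a$ has no zeros, and that $p=b/a$ satisfies
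\begin{equation}\label{eq:rhombus}
|\re p(x)|+C_*|\im p(x)|<1\qquad\text{for all }x\in\T .
\end{equation}
Then there are $h_0,C>0$, depending only on $A$ and $d$, such that for every mesh with $h\le h_0$ and every $u\in H^\rho$ the midpoint collocation problem has a unique solution, and
\begin{equation}\label{eq:main}
\norm{u-u_X}_s\le Ch^{\rho-s}\inf_{\chi\in S_d(X)}\norm{u-\chi}_\rho,\qquad \alpha\le s\le\rho-\tfrac12 .
\end{equation}
In particular, $\norm{u-u_X}_s\le Ch^{t-s}\norm{u}_t$ for these $s$ and for $\rho\le t\le d+1$.
\end{theorem}

The order $h^{t-s}$ is that of best approximation. For even $d$, the principal symbol is even precisely when $p=0$. This is the case for the single layer and hypersingular operators of the Laplace and Helmholtz equations. Strong ellipticity for even $d$ means that $a$ has no zeros and $p$ avoids $(-\infty,-1]\cup[1,\infty)$. Thus for real $p$ condition \eqref{eq:rhombus} is the same as strong ellipticity. We single out Symm's equation.

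\begin{corollary}\label{cor:symm}
Let $\gamma:\T\to\R^2$ be a smooth regular parametrization of a Jordan curve whose logarithmic capacity is not $1$, and let
\[
Au(x)=-2\int_0^1\log|\gamma(x)-\gamma(x')|\,u(x')\,dx' .
\]
For every even $d\geq0$ and every mesh with $h\le h_0(\gamma,d)$, midpoint collocation is uniquely solvable and
\[
\norm{u-u_X}_s\le Ch^{d+1-s}\norm{u}_{d+1},\qquad -1\le s\le\tfrac{d-1}{2}.
\]
\end{corollary}

Theorem~\ref{thm:main} differs from Theorem~\ref{thm:AW} in the range of $s$ and in the condition on the symbol. Neither difference can be removed.

\begin{theorem}\label{thm:sharp}
Let $A=J^d\Lambda^\alpha$. Assume that $s=\rho$, or that $d-\alpha$ is an odd integer and $\rho-\frac12<s\le\rho$. For every mesh $X$ there are a trigonometric polynomial $u$ and refinements $X_\varepsilon$ of $X$ whose midpoint collocation solutions satisfy $\norm{u_{X_\varepsilon}}_s\to\infty$ as $\varepsilon\to0$.
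\end{theorem}

In particular, the upper limit for $s$ in \eqref{eq:main} is sharp for $\alpha=\pm1$ and every admissible even degree.

\begin{theorem}\label{thm:counter}
Let $d$ be even, $\alpha<d$, $d-\alpha\ne1$, and $\eta>0$. There are $\tau\in\R$ and a sequence of meshes with $h\to0$ and $h<(1+\eta)\min_jh_j$ on which all midpoint collocation matrices of the invertible, strongly elliptic operator $A=(I+i\tau J)\Lambda^\alpha$ are singular.
\end{theorem}

\medskip

\textbf{Methods.} For a spline $v$, the derivative $\mu=v^{(d+1)}$ is a measure on the knots. The proof of Theorem~\ref{thm:AW} amounts to testing the collocation equations with $\mu$. We need a test measure $\nu$ on the midpoints instead. We obtain it by dividing the Cauchy transform of $\mu$ by a function $W$ with poles at the knots and zeros at the midpoints. Since the two sequences interlace, $W$ maps the upper half-plane into itself. The principal part of the pairing of $Av$ with $\nu$ is a weighted area integral, and the sign of $\im W$ makes it positive. This gives an invertibility criterion of Schoenberg--Whitney type for nonlocal kernels. For midpoints, $W$ satisfies bounds that do not depend on the mesh, and these turn invertibility into error estimates.

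\medskip

Section~\ref{sec:splines} reduces the problem to an operator of order zero. Section~\ref{sec:function} constructs and estimates the test measure. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:counter} are proved in Sections~\ref{sec:conv}, \ref{sec:sharp} and \ref{sec:counter}. Section~\ref{sec:appl} treats applications and remaining questions, and the appendix contains the computation of a determinant.

\section{Spline spaces and samples}\label{sec:splines}

We set
\[
\sigma=\rho-\alpha=\frac{d+1-\alpha}{2}>\frac12,\qquad \beta=2\sigma-1=d-\alpha>0,
\]
and write $\jp{f,\nu}=\sum_n\hat f(n)\overline{\hat\nu(n)}$. Sums over $j$ run over one period unless stated otherwise. Constants implied by $\lesssim$ may depend on $A$ and $d$, but never on the mesh.

\subsection{Fractional splines}
Let $M_0(X)$ be the space of measures $\sum_jc_j\delta_{x_j}$ on $\T$ with $c_j\in\C$ and $\sum_jc_j=0$. A periodic distribution $v$ belongs to $S_d(X)$ if and only if $v^{(d+1)}\in M_0(X)$. The operator
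\[
L=(2\pi)^{d+1}i^dJ^d\Lambda^\alpha
\]
is an isomorphism from $H^{s+\alpha}$ onto $H^s$. Comparison of Fourier coefficients shows that it maps $S_d(X)$ onto the space $V_\sigma(X)$ of all $g$ with
\begin{equation}\label{eq:V}
\hat g(n)=-i\sgn(n)\,|n|^{-2\sigma}\hat\mu(n),\quad n\neq0,\qquad\text{for some }\mu\in M_0(X).
\end{equation}
These are periodic, nonuniform versions of the fractional splines in \cite{UB}. Since $2\sigma>1$, we have $V_\sigma(X)\subseteq H^\sigma$, and all functions in $H^\sigma$ have absolutely convergent Fourier series. If $a$ has no zeros, then
\begin{equation}\label{eq:B}
B:=(2\pi)^{d+1}i^da^{-1}AL^{-1}=B_0+K_1,\qquad B_0=(1+p)P_++(1-p)P_-,
\end{equation}
where $K_1:H^s\to H^{s+1}$ is bounded for every $s$. Problem \eqref{eq:coll} asks for $g=Lu_X\in V_\sigma(X)$ with $Bg=BLu$ at the collocation points.

\subsection{A sampling inequality}
The next two estimates are standard. We include the proofs to show that no mesh ratio enters.

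\begin{lemma}\label{lem:sampling}
Let $t_j\in I_j$, $f\in H^\sigma$, and $0\le r\le\sigma$. Then
\[
h^r\norm{f}_r\lesssim\Big(\sum_jh_j|f(t_j)|^2\Big)^{1/2}+h^\sigma\norm{f}_\sigma .
\]
\end{lemma}

\begin{proof}
Fix $\frac12<\tau<\min(1,\sigma)$. The Sobolev embedding on an interval and scaling give, for $x\in I_j$,
\[
|f(x)-f(t_j)|^2\lesssim h_j^{2\tau-1}\iint_{I_j\times I_j}\frac{|f(x')-f(x'')|^2}{|x'-x''|^{1+2\tau}}\,dx'dx'' .
\]
Integrating and summing, we get $\norm{f}_0^2\lesssim\sum_jh_j|f(t_j)|^2+h^{2\tau}\norm{f}_\tau^2$. The case $r=0$ follows from $h^\tau\norm{f}_\tau\le\varepsilon\norm{f}_0+C_\varepsilon h^\sigma\norm{f}_\sigma$. For general $r$ use $h^r\norm{f}_r\le\norm{f}_0+h^\sigma\norm{f}_\sigma$.
\end{proof}

\begin{corollary}\label{cor:approx}
If $\rho\le t\le d+1$, then $\inf_{\chi\in S_d(X)}\norm{u-\chi}_\rho\lesssim h^{t-\rho}\norm{u}_t$.
\end{corollary}

\begin{proof}
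The infimum is a constant multiple of the distance of $u^{(d+1)}$ from $M_0(X)$ in $H^{-\sigma}$. By duality, this distance is the supremum of $|\jp{f,u^{(d+1)}}|$ over all $f$ that are constant on $X$ and satisfy $\norm{f}_\sigma\le1$. Subtracting $f(x_0)$ does not change the pairing, so we may assume $f|_X=0$ and $\norm{f}_\sigma\lesssim1$. Lemma~\ref{lem:sampling} with $r=d+1-t$ gives $\norm{f}_{d+1-t}\lesssim h^{t-\rho}$, and the claim follows.
\end{proof}

\section{Some function theory}\label{sec:function}

We write $z=x+iy$ and $dm=|y|^\beta\,dx\,dy$. Let $\Omega_j=\{z:x\in I_j\}$ and $\Omega=\Omega_0\cup\dots\cup\Omega_{N-1}$. Let $\Omega_\pm$ be the part of $\Omega$ where $\pm y>0$.

\subsection{Cauchy transforms}
The periodic Cauchy transform of a measure $\nu=\sum_jc_j\delta_{t_j}$ with $\sum_jc_j=0$ is
\begin{equation}\label{eq:cauchy}
\mathcal C\nu(z)=\sum_jc_j\cot\pi(z-t_j)=\mp2i\sum_{\pm n>0}\hat\nu(n)e^{2\pi inz},\qquad\pm y>0 .
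\end{equation}
Parseval's identity gives
\begin{equation}\label{eq:bergman}
\int_\Omega|\mathcal C\nu|^2\,dm=\kappa\norm{\nu}_{-\sigma}^2<\infty,\qquad\kappa=4\,\Gamma(2\sigma)(4\pi)^{-2\sigma}.
\end{equation}
If $g\in V_\sigma(X)$ and $\mu$ are related by \eqref{eq:V}, then $F=\mathcal C\mu$ is given by
\begin{equation}\label{eq:F}
F(z)=2\sum_{\pm n>0}|n|^{2\sigma}\hat g(n)e^{2\pi inz},\qquad\pm y>0 .
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $g,F,\nu$ be as above, $G=\mathcal C\nu$, and $q\in C^\infty(\T)$. Then
\[
\kappa\jp{qP_\pm g,\nu}=\mp i\int_{\Omega_\pm}q(x)F\overline G\,dm+E_\pm,\qquad|E_\pm|\le C_{q,\sigma}\norm{g}_{\sigma-1}\norm{\nu}_{-\sigma}.
\]
If $q$ is constant, then $E_\pm=0$.
\end{lemma}

\begin{proof}
Put $w_{n,l}=(2n/(n+l))^{2\sigma}$ if $nl>0$, and $w_{n,l}=0$ otherwise. Inserting \eqref{eq:cauchy} and \eqref{eq:F}, and integrating first in $x$, we obtain the absolutely convergent series
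\[
-i\int_{\Omega_+}qF\overline G\,dm=\kappa\sum_{n\ge0}\sum_{l\ne0}w_{n,l}\,\hat q(l-n)\hat g(n)\overline{\hat\nu(l)} .
\]
The same series without $w_{n,l}$ equals $\kappa\jp{qP_+g,\nu}$. For constant $q$ only $n=l$ contributes, and $w_{l,l}=1$. In general, for $l\neq0$,
\[
|1-w_{n,l}|\lesssim\frac{|l-n|}{\jp{n}}\lesssim\jp{l-n}^{\sigma+1}\jp{n}^{\sigma-1}\jp{l}^{-\sigma}.
\]
The first inequality holds for $nl>0$ because $t^{2\sigma}$ is Lipschitz on $[0,2]$, and for $nl\le0$ because then $|l-n|\ge\jp{n}$. Since $\hat q$ decays rapidly, Young's inequality gives the bound for $E_+$. The proof for $E_-$ is the same, with the sum over $n<0$.
\end{proof}

\subsection{Interlacing points}
In this subsection $\Xi=(\xi_j)$ is any sequence with $x_j<\xi_j<x_{j+1}$ and $\xi_{j+N}=\xi_j+1$. Define
\[
W(z)=\prod_{j=0}^{N-1}\frac{\sin\pi(z-\xi_j)}{\sin\pi(z-x_j)}.
\]
For example, $W(z)=-\cot\pi Nz$ for $x_j=j/N$ and the midpoints. In general $W$ is $1$-periodic, $W(\bar z)=\overline{W(z)}$, and $|W|\to1$ as $|y|\to\infty$. By Euler's product, the $j$-th factor is the limit of $\prod_{|k|\le M}(z-\xi_j-k)/(z-x_j-k)$ as $M\to\infty$. Hence
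\begin{equation}\label{eq:arg}
\arg W(z)=\sum_{j\in\Z}\int_{x_j}^{\xi_j}\frac{y\,dt}{(x-t)^2+y^2}\in(0,\pi),\qquad y>0 .
\end{equation}
This is the classical relation between interlacing and functions with positive imaginary part \cite[Ch.~VII]{Levin}. It shows that $\re(\mp iW)=|\im W|>0$ on $\Omega_\pm$.

\begin{lemma}\label{lem:test}
Let $\mu\in M_0(X)$ and $F=\mathcal C\mu$. Then $G=F/W$ equals $\mathcal C\nu$ for some $\nu\in M_0(\Xi)$.
\end{lemma}

\begin{proof}
The function $G$ is periodic and tends to $0$ as $|y|\to\infty$. Its poles are simple and lie in $\Xi$. For suitable $c_j$, the function $G-\sum_jc_j\cot\pi(z-\xi_j)$ is therefore entire and bounded, hence constant. Its limits as $y\to\pm\infty$ are $\pm i\sum_jc_j$. So both $\sum_jc_j$ and the constant vanish.
\end{proof}

To each $g\in V_\sigma(X)$ we now associate $\mu$, $F$, $G$, the \emph{test measure} $\nu$, and
\begin{equation}\label{eq:Q}
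Q_j=\int_{\Omega_j}|G|^2\,|\im W|\,dm=\int_{\Omega_j}|F|^2\,|\im(1/W)|\,dm,\qquad Q=\sum_jQ_j .
\end{equation}
The integrands are at most $|FG|$, so $Q<\infty$ by \eqref{eq:bergman}. The following is an analogue of the Schoenberg--Whitney theorem \cite{SchW} for the spaces $V_\sigma(X)$.

\begin{theorem}[Interlacing theorem]\label{thm:interlacing}
Let $\sigma>\frac12$ and $x_j<\xi_j<x_{j+1}$. Then arbitrary data at $\xi_0,\dots,\xi_{N-1}$ have a unique interpolant in $V_\sigma(X)$. Equivalently, \eqref{eq:coll} is uniquely solvable for $A=J^d\Lambda^\alpha$.
\end{theorem}

\begin{proof}
Suppose that $g\in V_\sigma(X)$ vanishes on $\Xi$. Since $F\overline G=W|G|^2$, Lemma~\ref{lem:pairing} with $q=1$ gives $0=\kappa\re\jp{g,\nu}=Q$. Thus $G=0$, $F=0$ and $\mu=0$. So $g$ is constant, and therefore zero. As $\dim V_\sigma(X)=N$, the claim follows.
\end{proof}

\subsection{Midpoints}
From now on $\xi_j=(x_j+x_{j+1})/2$. We first estimate $W$ on the union of cones
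\[
\mathcal K=\{z: y\neq0,\ \dist(x,X)\le3|y|\}.
\]

\begin{lemma}\label{lem:W}
There is an absolute constant $c>0$ such that, for every mesh,
\begin{enumerate}
\item[(i)] $|\im W|\ge c\max(1,|W|)$ on $\mathcal K$,
\item[(ii)] $|\im(1/W)|\ge c\min(1,|y|/h)$ on $\C\setminus\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume $y>0$. In the first two steps $z$ lies above a knot, and we translate this knot to $0$.

\textbf{Step 1: The argument.} The kernel $y/(t^2+y^2)$ has mass $\pi/2$ on each half-line. It decreases for $t>0$, so there the left half of each $I_j$ carries at least half of the mass of $I_j$. For $t<0$ the left half carries at most half. By \eqref{eq:arg},
\begin{equation}\label{eq:argbound}
\pi/4\le\arg W(iy)\le3\pi/4 .
\end{equation}

\textbf{Step 2: The modulus.} Let $\phi(t)=\frac12\log(t^2+y^2)$. We have
\[
|W(z)|^2=\prod_{j=0}^{N-1}\frac{|\sin\pi(z-\xi_j)|^2}{|\sin\pi(z-x_j)|\,|\sin\pi(z-x_{j+1})|},
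\]
and Euler's product gives
\begin{equation}\label{eq:logW}
2\log|W(iy)|=\sum_{j\in\Z}\big(2\phi(\xi_j)-\phi(x_j)-\phi(x_{j+1})\big).
\end{equation}
The $j$-th term is at most $\frac{h}{2}\int_{I_j}|\phi''|$ in modulus, and $\int_\R|\phi''|=2/y$. So the sum is at most $h/y$.

For a lower bound, write $\phi(t)=\log(t+y)+\phi_1(t)$ on $[0,\infty)$. The first summand is concave and contributes nonnegative terms to \eqref{eq:logW}. The function $\phi_1$ decreases from $0$ to $-\frac12\log2$ on $[0,y]$ and then increases to $0$. Its total variation is $\log2$, so the intervals in $[0,\infty)$ contribute at least $-\log2$. The same holds on $(-\infty,0]$. Altogether,
\begin{equation}\label{eq:modbound}
\tfrac12\le|W(iy)|\le e^{h/(2y)} .
\end{equation}

\textbf{Step 3: Other points.} The functions $\arg W$, $\pi-\arg W$, $\im W$ and $\im(-1/W)$ are positive and harmonic for $y>0$. By Harnack's inequality, their values at $x+iy$ and $x_k+iy$ agree up to absolute factors if $|x-x_k|\le3y$. Thus \eqref{eq:argbound} and \eqref{eq:modbound} imply (i), and they imply (ii) for $y\ge h$. For any positive harmonic function $U$ on the upper half-plane, the Poisson representation shows that $U(x+iy)/y$ is nonincreasing in $y$. This gives (ii) for $y<h$.
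\end{proof}

The cones omit a rhombus around each mesh interval. The next lemma shows that these rhombi carry a controlled part of the integrals we need. It is in the spirit of the estimates for dominating sets in Bergman spaces \cite{Luecking}, but here it relies on analytic continuation across the interval.

\begin{lemma}\label{lem:disc}
Let $D$ be the unit disc, $D'=\{z\in D:1-|x|\le3|y|\}$, and $k\in\{1,2\}$. Assume that $z^k(1-z^2)\Phi(z)$ is holomorphic in a neighbourhood of $\overline D$. Then
\[
\int_D|\Phi|\,dm\le C\int_{D'}|\Phi|\,dm .
\]
The constant is absolute for $k=1$ and depends only on $\beta$ for $k=2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Passing to a strip.} The map $z=\tanh(\zeta/2)$, $\zeta=s+it$, takes the strip $|t|<\pi/2$ conformally onto $D$, and
\[
z=\frac{\sinh s+i\sin t}{\cosh s+\cos t},\qquad z'=\frac{1-z^2}{2},\qquad|z'|=\frac1{\cosh s+\cos t}.
\]
In particular $y=|z'|\sin t$. Put $H(\zeta)=\Phi(z)(z')^{\beta+2}$ and $\omega(t)=|\sqrt2\sin t|^\beta$. Then $|\Phi|\,dm=2^{-\beta/2}|H|\,\omega\,ds\,dt$.

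Let $S_0=\{|t|<\pi/4\}$ and $S_1=\{\pi/4\le|t|<\pi/2\}$. We have $\omega\le1$ on $S_0$ and $\omega\ge1$ on $S_1$. The image of $S_1$ lies in $D'$, because there
\[
1-|x|=(e^{-|s|}+\cos t)|z'|\le2|z'|\le2\sqrt2\,|y| .
\]
So it suffices to bound $\int_{S_0}|H|\omega$ by a multiple of $E=\int_{S_1}|H|\omega$.

\textbf{Step 2: Convexity.} The function $H_1=z^kH$ is holomorphic in the strip, and it is $O(e^{-|s|})$ uniformly in $t$. The function $M(t)=\int_\R|H_1(\zeta+s')|\,ds'$ is subharmonic in $\zeta$ and depends only on $t$. Hence $M$ is convex, and $M(t)+M(-t)$ is nondecreasing on $[0,\pi/2)$. Therefore
\[
\int_{S_0}|H_1|\le\int_{S_1}|H_1|\le E .
\]

\textbf{Step 3: The pole.} If $|\zeta|<1/4$, the disc of radius $1/2$ about $\zeta$ lies in $S_0$, so $|H_1(\zeta)|\le4E/\pi$. On $S_0$ we have $|z|\ge c\min(1,|\zeta|)$ with an absolute $c>0$. Consequently, with an absolute constant $C$,
\[
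\int_{S_0}|H|\omega\le CE\Big(1+\int_{|\zeta|<1/4}|\zeta|^{-k}\omega\,ds\,dt\Big).
\]
For $k=1$ the last integral is at most $\pi/2$. For $k=2$ it is finite, since $\omega\le(\sqrt2|\zeta|)^\beta$ and $\beta>0$.
\end{proof}

\begin{proposition}\label{prop:Q}
There is an absolute constant $C_*$ such that, for every mesh, every $g\in V_\sigma(X)$ and every $j$,
\begin{equation}\label{eq:sector}
\int_{\Omega_j}|W||G|^2\,dm\le C_*Q_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:Qcontrols}
\norm{\nu}_{-\sigma}^2\lesssim Q\qquad\text{and}\qquad\int_\Omega|F|^2\min(1,|y|/h)\,dm\lesssim Q .
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed disc with diameter $[x_j,x_{j+1}]$. In this disc, $F$ has at most simple poles at $x_j$ and $x_{j+1}$, $G$ has at most a simple pole at the centre $\xi_j$, and there are no other poles. After an affine change of variable, Lemma~\ref{lem:disc} applies to $\Phi=FG=WG^2$ with $k=1$ and to $\Phi=G^2$ with $k=2$. The disc contains $\Omega_j\setminus\mathcal K$, and $D'$ corresponds to a subset of $\Omega_j\cap\mathcal K$. Thus in both cases
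\[
\int_{\Omega_j}|\Phi|\,dm\le(1+C)\int_{\Omega_j\cap\mathcal K}|\Phi|\,dm\le\frac{1+C}{c}\,Q_j,
\]
by Lemma~\ref{lem:W}(i). The first case is \eqref{eq:sector}. The second, together with \eqref{eq:bergman}, is the bound for $\nu$. The last bound follows from \eqref{eq:Q} and Lemma~\ref{lem:W}(ii).
\end{proof}

\section{Convergence via uniform bounds on the test measure}\label{sec:conv}

The quantity $Q$ controls $\sigma$ derivatives of $g$ at frequencies below $1/h$ and $\sigma-\frac12$ derivatives at higher frequencies. We separate the two ranges in a way that also controls the values at the midpoints.

\begin{lemma}\label{lem:split}
Every $g\in V_\sigma(X)$ can be written as $g=g_1+g_2$ with $g_1,g_2\in H^\sigma$ and
\begin{enumerate}
\item[(i)] $\norm{g_2}_\sigma^2\lesssim Q+|\hat g(0)|^2$,
\item[(ii)] $\norm{g_1}_r^2\lesssim h^{2\sigma-2r}Q$ for $0\le r\le\sigma-\frac12$,
\item[(iii)] $\sum_jh_j|P_\pm g_1(\xi_j)|^2\lesssim h^{2\sigma}Q$.
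\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Norms.} Define $g_1$ and $g_2=g-g_1$ by
\[
\hat g_1(n)=\vartheta(h|n|)\hat g(n),\qquad\vartheta(t)=\frac1{\Gamma(2\sigma)}\int_0^{2\pi t}e^{-s}s^{2\sigma-1}\,ds .
\]
Insert \eqref{eq:F} into the second estimate of \eqref{eq:Qcontrols}, use Parseval's identity, and restrict the $n$-th integral to $|y|\ge1/|n|$. This gives
\[
\sum_{n\ne0}\frac{|n|^{2\sigma}|\hat g(n)|^2}{1+h|n|}\lesssim Q .
\]
We have $0\le1-\vartheta(t)\lesssim e^{-t}$ and $0\le\vartheta(t)\lesssim\min(1,t^{2\sigma})$. Hence both $(1-\vartheta(t))^2$ and $t^{2r-2\sigma}\vartheta(t)^2$ are $\lesssim(1+t)^{-1}$ for $0\le r\le\sigma-\frac12$. This proves (i) and (ii).

\textbf{Step 2: Point values.} Termwise integration of \eqref{eq:F} is allowed because $\hat g\in\ell^1$, and it yields
\[
P_\pm g_1(x)=\frac{(2\pi)^{2\sigma}}{2\Gamma(2\sigma)}\int_0^hF(x\pm iy)\,y^\beta\,dy .
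\]
Since $\beta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:point}
|P_\pm g_1(\xi_j)|^2\lesssim h^\beta\int_{-h}^h|F(\xi_j+iy)|^2|y|^{\beta+1}\,dy .
\end{equation}

\textbf{Step 3: From lines to areas.} Let $\Delta$ be the disc of radius $h_j/4$ about $\xi_j+iy$. It contains no pole of $F$, so $\log|F|$ is subharmonic there. The mean of $\log|y+R\sin\theta|$ over $\theta\in[0,2\pi]$ equals $\log\frac12(|y|+\sqrt{y^2-R^2})$ for $R\le|y|$ and $\log\frac R2$ for $R\ge|y|$. In both cases it is at least $\log\frac{|y|}2$. We add these two mean value inequalities and apply Jensen's inequality to obtain
\[
|F(\xi_j+iy)|^2\Big(\frac{|y|}2\Big)^{\beta+1}\le\frac1{|\Delta|}\int_\Delta|F(x'+iy')|^2|y'|^{\beta+1}\,dx'dy' .
\]
Now integrate over $|y|<h$. A given point belongs to $\Delta$ for a set of $y$ of length at most $h_j/2$, and only points with $|y'|\le2h$ occur. Hence
\[
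h_j\int_{-h}^h|F(\xi_j+iy)|^2|y|^{\beta+1}\,dy\lesssim h\int_{\Omega_j}|F|^2\min(1,|y|/h)\,dm .
\]
Summing over $j$ and using \eqref{eq:point}, \eqref{eq:Qcontrols} and $\beta+1=2\sigma$, we obtain (iii).
\end{proof}

\begin{proposition}\label{prop:residual}
Let $p$ satisfy \eqref{eq:rhombus} with the constant $C_*$ of Proposition~\ref{prop:Q}, and let $h$ be small enough in terms of $p$. If $g\in V_\sigma(X)$ and $f\in H^\sigma$ satisfy $B_0g=f$ on $\Xi$, then
\[
\norm{B_0g-f}_r\lesssim h^{\sigma-r}\big(\norm{f}_\sigma+\norm{g}_{\sigma-1}\big),\qquad0\le r\le\sigma-\tfrac12 .
\]
\end{proposition}

\begin{proof}
Put $R=\norm{f}_\sigma+\norm{g}_{\sigma-1}$.

\textbf{Step 1: Testing the equations.} Let
\[
Z=\sum_\pm\int_{\Omega_\pm}(1\pm p(x))(\mp iW)|G|^2\,dm .
\]
The test measure $\nu$ is supported in $\Xi$, so $\jp{B_0g,\nu}=\jp{f,\nu}$. Lemma~\ref{lem:pairing} with $q=1\pm p$ and \eqref{eq:Qcontrols} give
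\[
|Z|\lesssim R\,\norm{\nu}_{-\sigma}\lesssim R\,Q^{1/2}.
\]
On $\Omega_\pm$ we have
\[
\re\big[(1\pm p)(\mp iW)\big]\ge(1-|\re p|)\,|\im W|-|\im p|\,|W| .
\]
Hence, by \eqref{eq:sector},
\[
\re Z\ge\sum_j\Big(1-\sup_{I_j}|\re p|-C_*\sup_{I_j}|\im p|\Big)Q_j .
\]
By \eqref{eq:rhombus}, compactness and uniform continuity, the factors in parentheses have a positive lower bound depending only on $p$ when $h$ is small. Thus $Q\lesssim RQ^{1/2}$, that is, $Q\lesssim R^2$.

\textbf{Step 2: The residual.} With the decomposition of Lemma~\ref{lem:split}, write
\[
B_0g-f=B_0g_1+e,\qquad e=B_0g_2-f .
\]
By (ii), $\norm{B_0g_1}_r\lesssim h^{\sigma-r}R$. By (i), $\norm{e}_\sigma\lesssim R$. Since $e=-B_0g_1$ on $\Xi$, (iii) gives $\sum_jh_j|e(\xi_j)|^2\lesssim h^{2\sigma}R^2$. Lemma~\ref{lem:sampling} now shows that $\norm{e}_r\lesssim h^{\sigma-r}R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
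The operator $B$ in \eqref{eq:B} is invertible on every $H^r$. Suppose that $g\in V_\sigma(X)$ and $f\in H^\sigma$ satisfy $Bg=f$ on $\Xi$. We apply Proposition~\ref{prop:residual} with $f-K_1g$ in place of $f$. Since $\norm{K_1g}_\sigma\lesssim\norm{g}_{\sigma-1}$, we get
\begin{equation}\label{eq:res}
\norm{Bg-f}_r\lesssim h^{\sigma-r}\big(\norm{f}_\sigma+\norm{g}_{\sigma-1}\big),\qquad0\le r\le\sigma-\tfrac12 .
\end{equation}
The case $r=\sigma-\frac12$ gives
\[
\norm{g}_{\sigma-1}\lesssim\norm{Bg}_{\sigma-1/2}\lesssim\norm{f}_\sigma+h^{1/2}\norm{g}_{\sigma-1}.
\]
For $h\le h_0$ we can absorb the last term, so $\norm{g}_{\sigma-1}\lesssim\norm{f}_\sigma$. With $f=0$ this shows that the square system \eqref{eq:coll} is nonsingular. Moreover, \eqref{eq:res} becomes $\norm{Bg-f}_r\lesssim h^{\sigma-r}\norm{f}_\sigma$.

Given $\chi\in S_d(X)$, take $g=L(u_X-\chi)$, $f=BL(u-\chi)$ and $r=s-\alpha$. Then
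\[
\norm{u-u_X}_s\lesssim\norm{Bg-f}_r\lesssim h^{\rho-s}\norm{u-\chi}_\rho .
\]
This is \eqref{eq:main}. The last assertion follows from Corollary~\ref{cor:approx}.
\end{proof}

\section{Sharpness via weak limits}\label{sec:sharp}

We let several knots coalesce. If the collocation solutions stayed bounded in too strong a norm, their weak limit would lie in a space whose dimension is smaller than the number of interpolation conditions.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $B=I$, and the collocation solution exists on every mesh by Theorem~\ref{thm:interlacing}. Put $r=s-\alpha$. Let $k\geq1$ be the integer with $\sigma-\frac12\le k<\sigma+\frac12$. Then
\begin{equation}\label{eq:k}
r>k-\tfrac12\qquad\text{and}\qquad r\ge2\sigma-k-\tfrac12 .
\end{equation}
This is clear for $r=\sigma$. If $d-\alpha$ is odd, then $k=\sigma$, and \eqref{eq:k} follows from $r>\sigma-\frac12$.

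\textbf{Step 1: The data.} Assume $x_0=0$. Let $X_\varepsilon$ arise from $X$ by adding the knots $\varepsilon,2\varepsilon,\dots,k\varepsilon$ modulo $1$. Let $U$ be the space of distributions $g$ defined as in \eqref{eq:V}, but with
\[
\mu\in M_0(X)+\operatorname{span}\{\delta_0^{(l)}:1\le l\le k-1\}.
\]
Then $\dim U=N+k-1$. Hence the map
\[
\mathcal Dg=\big(g(\xi_0),\dots,g(\xi_{N-1}),g(0),\dots,g^{(k-1)}(0)\big)\in\C^{N+k}
\]
is not surjective on $U\cap C^{k-1}(\T)$. By Hermite interpolation we choose a trigonometric polynomial $f$ with $\mathcal Df\notin\mathcal D(U\cap C^{k-1}(\T))$. Set $u=L^{-1}f$. Then $g_\varepsilon=Lu_{X_\varepsilon}\in V_\sigma(X_\varepsilon)$ interpolates $f$ at the midpoints of $X_\varepsilon$.

\textbf{Step 2: The limit.} Suppose that $\norm{g_\varepsilon}_r$ is bounded along a sequence $\varepsilon\to0$. A subsequence converges weakly in $H^r$ to some $g$. Since $r>k-\frac12$, it converges in $C^{k-1}(\T)$. Of the midpoints of $X_\varepsilon$, $k$ tend to $0$ and the others tend to $\xi_0,\dots,\xi_{N-1}$. Passing to the limit in the divided differences of $g_\varepsilon-f$, we find $\mathcal Dg=\mathcal Df$.

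The measures $\mu_\varepsilon\in M_0(X_\varepsilon)$ associated with $g_\varepsilon$ converge weakly in $H^{r-2\sigma}$ to the distribution $\mu$ associated with $g$. Thus $\hat\mu(0)=0$ and $\mu$ is supported in $X$. Near each knot other than $0$ it is a multiple of a Dirac measure. Near $0$ it is a finite combination of the $\delta_0^{(l)}$. Since $\mu\in H^{r-2\sigma}$, the highest order that occurs satisfies $l+r-2\sigma<-\frac12$. By \eqref{eq:k} this means $l<k$. Therefore $g\in U\cap C^{k-1}(\T)$, contrary to the choice of $f$.
\end{proof}

\section{Singular collocation matrices}\label{sec:counter}

Consider the functions
\[
\varphi(x)=\sum_{n\ge1\text{ odd}}\frac{\sin\pi nx}{n^{2\sigma}},\qquad\psi(x)=\sum_{n\ge1\text{ odd}}\frac{\cos\pi nx}{n^{2\sigma}},
\]
which change sign under $x\mapsto x+1$. For a mesh with $N=3$ and $x_0=0$, define the real matrices
\[
\mathbf M_\varphi=\big(\varphi(\xi_l-x_j)\big)_{0\le l,j\le2},\qquad\mathbf M_\psi=\big(\psi(\xi_l-x_j)\big)_{0\le l,j\le2}.
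\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:det}
The function $\det\mathbf M_\psi$ is real-analytic on $\{0<x_1<x_2<1\}$. If $\beta\ne1$, it does not vanish identically.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:det}, we can choose $(x_1,x_2)$ with $\det\mathbf M_\psi\ne0$ so close to $(\frac13,\frac23)$ that the mesh ratio is less than $1+\eta$. Then $\tau\mapsto\det(\mathbf M_\varphi+\tau\mathbf M_\psi)$ is a real polynomial of degree three. Let $\tau$ be a real root and $(c_0,c_1,c_2)\neq0$ a corresponding null vector.

For $M\ge1$ consider the mesh $X_M=(x_j/(2M))_{j\in\Z}$, which has $6M$ intervals per period, and the function
\[
g(x)=\sum_{j=0}^2c_j\,\varphi(2Mx-x_j).
\]
Comparison of Fourier coefficients shows that $g$ satisfies \eqref{eq:V} with $\mu$ a nonzero multiple of
\[
\sum_{j=0}^2\sum_{k=0}^{2M-1}(-1)^kc_j\,\delta_{(x_j+k)/(2M)}\in M_0(X_M).
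\]
Thus $0\ne g\in V_\sigma(X_M)$. For $A=(I+i\tau J)\Lambda^\alpha$ we have $B=I+i\tau J$, and $iJ$ maps sines to cosines. Hence
\[
Bg(x)=\sum_{j=0}^2c_j\,(\varphi+\tau\psi)(2Mx-x_j).
\]
This function vanishes at all midpoints $(\xi_l+k)/(2M)$ of $X_M$, so the collocation matrix is singular. The symbol of $A$ has real part $\jp{n}^\alpha$, so $A$ is strongly elliptic and invertible.
\end{proof}

\section{Implications for boundary integral equations}\label{sec:appl}

\textbf{Symm's equation.} The function $-2\log|2\sin\pi x|$ has Fourier coefficients $1/|n|$ for $n\neq0$, and
\[
\log\frac{|\gamma(x)-\gamma(x')|}{|2\sin\pi(x-x')|}
\]
is smooth on $\T^2$. So the operator in Corollary~\ref{cor:symm} differs from $\Lambda^{-1}$ by a smoothing operator. It is invertible if and only if the capacity of the curve is not $1$, see \cite{SV,Sloan}. The corollary is therefore the case $\alpha=-1$, $p=0$, $t=d+1$ of Theorem~\ref{thm:main}. In the energy norm, $s=-\frac12$, the error is $O(h^{d+3/2})$, as for the Galerkin method.

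\medskip

\textbf{Hypersingular and Cauchy singular equations.} The hypersingular operator of the Laplacian has $\alpha=1$ and an even principal symbol, and it becomes invertible after the usual rank-one modification. For even $d\ge2$ the error in $H^s$ is $O(h^{d+1-s})$ for $1\le s\le\frac{d+1}2$ and $u\in H^{d+1}$. For an invertible Cauchy singular operator $aJ+K$ of the first kind, Theorem~\ref{thm:main} applies with $\alpha=0$ and every odd $d$. It gives $\norm{u-u_X}_0\le Ch^{d+1}\norm{u}_{d+1}$ on arbitrary meshes with $h\le h_0$.

\medskip

\textbf{Systems.} If $b=0$ and $a$ is a smooth function with values in the invertible matrices, then $B=I+K_1$. Proposition~\ref{prop:residual} applies to each component, and the proof of Theorem~\ref{thm:main} is unchanged. This covers the single layer equation of plane elasticity whenever it is invertible.

\medskip

\textbf{Remaining questions.} Theorems~\ref{thm:main} and \ref{thm:counter} do not determine the exact set of non-real values of $p$ for which the method converges on all meshes. In the case $d-\alpha=1$ we do not know whether strong ellipticity suffices. When $d-\alpha$ is not an odd integer, the best upper limit for $s$ in \eqref{eq:main} lies in $[\rho-\frac12,\rho]$, and we have not determined it.

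\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $\lambda(x)=x^\beta\log x$ if $\beta$ is an even integer, and $\lambda(x)=x^\beta$ otherwise. We use the classical expansion of the polylogarithm at $1$ \cite[Sec.~1.11]{Bateman}. It shows that $\ell(\theta)=\sum_{n\ge1}n^{-\beta-1}\cos n\theta$ is real-analytic on $(0,2\pi)$, and that for small $\theta>0$ it is the sum of an even analytic function and a nonzero multiple of $\lambda(\theta)$. Now $2\psi(x)=\ell(\pi x)-\ell(\pi+\pi x)$. Hence $\psi$ is real-analytic off $\Z$, which proves the first claim. Moreover, for small $x>0$,
\begin{equation}\label{eq:expansion}
\psi(x)=\psi_0(x)+c\lambda(x),
\end{equation}
where $c\ne0$, $\psi_0$ is even and analytic, and $\psi_0(0)=\psi(0)>0$. Suppose now that $\det\mathbf M_\psi\equiv0$.

\textbf{Step 1: A functional equation.} Put $x_1=\varepsilon$ and $x_2=t$. Replace the second column by the first minus the second, divide it by $\varepsilon$, and let $\varepsilon\to0$. Since $\psi$ is even and $\psi(1-x)=-\psi(x)$, we obtain
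\[
\det\begin{pmatrix}
\psi(0)&0&\psi(t)\\[.5ex]
\psi(\frac t2)&\psi'(\frac t2)&\psi(\frac t2)\\[.5ex]
\psi(\frac{1+t}2)&\psi'(\frac{1+t}2)&-\psi(\frac{1+t}2)
\end{pmatrix}=0,\qquad0<t<1 .
\]
The function $\psi(\frac12+x)$ is odd. By Dirichlet's test we may differentiate the series termwise on $(0,1)$, so $\psi'(\frac12)=-\pi\sum_{k\ge0}(-1)^k(2k+1)^{-\beta}\neq0$. Hence $\psi(\frac{1+t}2)/\psi'(\frac{1+t}2)=\frac t2E(t)$ near $0$, where $E$ is even and analytic and $E(0)=1$. Expanding the determinant and dividing by $\psi'(\frac{1+t}2)$ gives, for small $t>0$,
\begin{equation}\label{eq:functional}
\big(\psi(t)-\psi(0)\big)\psi(\tfrac t2)-\tfrac t2\,\psi'(\tfrac t2)\big(\psi(t)+\psi(0)\big)E(t)=0 .
\end{equation}

\textbf{Step 2: The singular term.} Let $D_0(t)$ be the left side of \eqref{eq:functional} with $\psi_0$ in place of $\psi$. This function is even and analytic. Its terms of order $t^2$ cancel, so $D_0(t)=O(t^4)$. Inserting \eqref{eq:expansion} into \eqref{eq:functional}, we obtain
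\begin{equation}\label{eq:D0}
D_0(t)=-c\,\psi(0)\big(\lambda(t)-t\lambda'(\tfrac t2)\big)+o(t^\beta),
\end{equation}
because all other terms are $O(t^{\beta+2}|\log t|+t^{2\beta}\log^2t)$. If $\beta$ is not an even integer, then
\[
\lambda(t)-t\lambda'(\tfrac t2)=(1-\beta2^{1-\beta})\,t^\beta .
\]
If $\beta$ is an even integer, then
\[
\lambda(t)-t\lambda'(\tfrac t2)=(1-\beta2^{1-\beta})\,t^\beta\log t+2^{1-\beta}(\beta\log2-1)\,t^\beta .
\]
By strict convexity, $2^{\beta-1}=\beta$ holds only for $\beta=1$ and $\beta=2$. For every other $\beta$, \eqref{eq:D0} says that $D_0$ is asymptotic to a nonzero multiple of $\lambda$. This is impossible for an even analytic function. For $\beta=2$ it says that $D_0(t)\sim-c\,\psi(0)(\log2-\frac12)t^2$, which contradicts $D_0(t)=O(t^4)$. Therefore $\beta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW83} D.~N. Arnold and W.~L. Wendland. On the asymptotic convergence of collocation methods. \emph{Math. Comp.}, 41:349--381, 1983.

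\bibitem{AW85} D.~N. Arnold and W.~L. Wendland. The convergence of spline collocation for strongly elliptic equations on curves. \emph{Numer. Math.}, 47:317--341, 1985.

\bibitem{Chandler} G.~A. Chandler. Midpoint collocation for Cauchy singular integral equations. \emph{Numer. Math.}, 62:483--509, 1992.

\bibitem{Bateman} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, and F.~G. Tricomi. \emph{Higher Transcendental Functions, Vol.~I}. McGraw-Hill, New York, 1953.

\bibitem{Levin} B.~Ya. Levin. \emph{Distribution of Zeros of Entire Functions}. Amer. Math. Soc., Providence, revised edition, 1980.

\bibitem{Luecking} D.~H. Luecking. Inequalities on Bergman spaces. \emph{Illinois J. Math.}, 25:1--11, 1981.

\bibitem{MH} G.~Maierhofer and D.~Huybrechs. Convergence analysis of oversampled collocation boundary element methods in 2D. \emph{Adv. Comput. Math.}, 48, 2022. arXiv:2103.17212.

\bibitem{Marsden} M.~J. Marsden. Quadratic spline interpolation. \emph{Bull. Amer. Math. Soc.}, 80:903--906, 1974.

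\bibitem{SV} J.~Saranen and G.~Vainikko. \emph{Periodic Integral and Pseudodifferential Equations with Numerical Approximation}. Springer, Berlin, 2002.

\bibitem{SW85} J.~Saranen and W.~L. Wendland. On the asymptotic convergence of collocation methods with spline functions of even degree. \emph{Math. Comp.}, 45:91--108, 1985.

\bibitem{Schmidt} G.~Schmidt. On spline collocation methods for boundary integral equations in the plane. \emph{Math. Methods Appl. Sci.}, 7:74--89, 1985.

\bibitem{SchW} I.~J. Schoenberg and A.~Whitney. On P\'olya frequency functions. III. \emph{Trans. Amer. Math. Soc.}, 74:246--259, 1953.

\bibitem{Sloan} I.~H. Sloan. Error analysis of boundary integral methods. \emph{Acta Numerica}, 1:287--339, 1992.

\bibitem{UB} M.~Unser and T.~Blu. Fractional splines and wavelets. \emph{SIAM Rev.}, 42:43--67, 2000.

\end{thebibliography}

\end{document}
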